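\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Lines meeting or avoiding unit balls]{Cubic lower bounds for lines meeting or avoiding unit balls in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the line transversals to $n$ unit balls in $\R^3$ can form $\Omega(n^3)$ connected
  components, and that so can the lines avoiding $n$ pairwise disjoint unit balls. This raises the
  lower bounds on the complexity of both sets of lines from quadratic to cubic, and matches the known
  upper bounds up to a factor $n^\varepsilon$.
\end{abstract}

\maketitle

\section{Introduction}

A line is a \emph{transversal} to a collection of closed balls in $\R^3$ if it meets all of them, and
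it is \emph{free} if it meets none. The lines tangent to one ball form a hypersurface in the
four-dimensional space of lines. These hypersurfaces divide the boundary of the set of transversals,
and that of the set of free lines, into faces. The number of faces is the \emph{complexity} of the
set. In general position, the vertices are lines tangent to four balls.

How complicated can these two sets be when the $n$ balls all have the same radius? In both cases the
known bounds are $\Omega(n^2)$ and $O(n^{3+\varepsilon})$, for any $\varepsilon>0$. For transversals
this gap dates from 1999~\cite{AAS99}, and for free lines from 2005~\cite{AAKS05}. We show that the
correct exponent is $3$ in both problems, even if one counts only connected components.

Equal radii are what one meets in problems about point sets. A cylinder of radius $R$ contains $n$
given points exactly when its axis is a transversal to the balls of radius $R$ around them, and it
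avoids the points exactly when its axis is free. Transversals therefore govern the problem of fitting
a line to points so as to minimize the largest distance. Free lines form the configuration space of a
cylinder moving among point obstacles, and they are also the unobstructed lines of sight through a
scene of congruent balls.

Earlier work treats the two sets separately. For transversals, Agarwal, Aronov and
Sharir~\cite{AAS99} proved the bound $O(n^{3+\varepsilon})$ for balls of arbitrary radii, and used it
to compute a smallest enclosing cylinder in nearly cubic time. They also gave an example of complexity
$\Omega(n^3)$, with balls of different sizes. Koltun and Sharir~\cite{KS03} extended the upper bound
to convex sets of constant description complexity.

For free lines, Agarwal, Aronov, Koltun and Sharir~\cite{AAKS05} proved the bound
$O(n^{3+\varepsilon})$ for unit balls, and Rubin~\cite{Rubin12} proved it for arbitrary balls. Glisse
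and Lazard~\cite{GL12} gave an example of complexity $\Omega(n^3)$, again with balls of different
sizes. They also showed that the maximal free line \emph{segments} among disjoint unit balls can have
complexity $\Omega(n^4)$. For uniformly distributed unit balls, on the other hand, the expected number
of maximal free segments tangent to four balls is linear~\cite{DDE03}. To our knowledge, no
superquadratic lower bound was known for congruent balls, either for transversals or for free lines.

Our starting point is the analysis of transversals to segments by Br\"onnimann, Everett, Lazard,
Sottile and Whitesides~\cite{BELSW}. In their extremal configurations, a degeneracy confines the
transversals to a circle of lines, such as a pencil or a ruling of a hyperboloid. Each segment then
deletes one arc of that circle, and $n$ segments leave $n$ components. We use balls in place of
segments, and we make each deletion act on quadratically many curves of lines at once. The
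transversals to two touching balls include the pencil of their common tangents at the point of
contact. We replace the two balls by two tight clusters, chosen so that an arc of this pencil splits
into $\Omega(n^2)$ separate strands. A third group of balls then cuts every strand into $\Omega(n)$
pieces.

Two other ingredients have precedents. Nearly coincident unit balls were used by Br\"onnimann and
Devillers~\cite{BD99} to build a union of quadratic complexity. The device of flattening balls into
discs by an affine map is not new either; compare~\cite{GL12}.

\section{Our results}

Lines are unoriented, and connected components are taken in the usual topology on the space of lines.
A unit ball is a closed ball of radius $1$. We prove the following.

\begin{thm}\label{T:main}
  Let $n\geq 6$ and $m=\lfloor n/3\rfloor-1$.
  \begin{enumerate}
  \item[(a)] There are $n$ unit balls in $\R^3$ whose transversals form at least $m^3$ connected
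    components. At least $m^3$ of these transversals are tangent to exactly four of the balls.
  \item[(b)] There are $n$ pairwise disjoint unit balls in $\R^3$ whose free lines form at least
    $m^3$ connected components. At least $m^3$ lines are tangent to four of the balls and miss all
    the others.
  \end{enumerate}
\end{thm}

Together with the upper bounds of~\cite{AAS99} and~\cite{AAKS05}, this shows that the largest
complexity of the set of transversals to $n$ unit balls is $n^{3+o(1)}$. The same is true of the set
of free lines, whether or not the balls are required to be disjoint.

The proof gives somewhat more. Both conclusions survive small perturbations of the centers, so the
balls may be taken in general position. In~(b) the distances between the centers can all be made as
large as we wish, and the bound on components still holds if free lines are allowed to touch the balls.

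The balls in~(a) overlap, and this cannot be avoided. For disjoint balls, the components of
transversals correspond to the orders, up to reversal, in which a line can meet the
balls~\cite{BGP08}, and disjoint unit balls admit at most three such orders~\cite{CGN05}. Thus
disjointness reduces the number of components of transversals from cubic to constant, while it does
not change the exponent for free lines.

Part~(a) also implies that $n$ points can have $\Omega(n^3)$ locally smallest enclosing cylinders. We
explain this in the conclusion.

\section{Proof of Theorem~\ref{T:main}}\label{sec:proof}

We prove the two parts together, in four steps.
\begin{enumerate}
\item We give $2m+2$ quadratic inequalities in three variables whose solution set has at least $m^2$
  components.
\item We realize these inequalities, in a limit, by two clusters of balls or of parallel discs.
\item We cut the remaining degree of freedom into at least $m$ intervals. This proves~(a).
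\item We turn the discs into disjoint balls. This proves~(b).
\end{enumerate}

We first fix coordinates. The lines
\[
  \ell(t,u,v,w)=\{(x,\;u+tx,\;w+vx): x\in\R\}
\]
form an open subset of the space of lines, which we identify with $\R^4$. For $c=(c_1,c_2,c_3)$ and
$\rho\geq 0$, let
\[
  E_\rho(c)=\{c+(\rho\xi,y,z): \xi^2+y^2+z^2\leq 1\}.
\]
Thus $E_1(c)$ is a unit ball and $E_0(c)$ is a unit disc in the plane $x=c_1$. For
$\ell=\ell(t,u,v,w)$, put $p=(u+tc_1-c_2,\;w+vc_1-c_3)$ and $d=(t,v)$, and define
\begin{equation}\label{E:D}
  D_\rho(c,\ell)=|p|^2-1-\frac{\rho^2\,(p\cdot d)^2}{1+\rho^2|d|^2}.
\end{equation}
This is the minimum over $\xi\in\R$ of $\xi^2+|p+\rho\xi d|^2-1$. Hence $\ell$ meets $E_\rho(c)$ if
and only if $D_\rho(c,\ell)\leq 0$, and for $\rho>0$ equality means tangency. The
expression~\eqref{E:D} is smooth in all its arguments, including at $\rho=0$. Note also that
$D_1(c,\ell)=\operatorname{dist}(c,\ell)^2-1$.

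Next we need a way of counting components that is insensitive to perturbation. Let $F$ be a finite
family of smooth functions on $\R^k$, and write $\min F$ for their pointwise minimum. A \emph{vertex}
of $F$ is a point at which exactly $k$ of the functions vanish, these $k$ have linearly independent
gradients, and all the others are positive. A \emph{trap} for $F$ is a compact set $Q\subset\R^k$ that
contains a vertex of $F$ and satisfies $\min F<0$ on its boundary $\partial Q$. The vertex then lies
in the interior of $Q$. Traps are preserved by diffeomorphic changes of coordinates, and by
multiplication of the functions by positive constants.

\begin{lem}\label{L:trap}
  Let $Q$ be a trap for $F$.
  \begin{enumerate}
  \item[(i)] The interior of $Q$ contains a point where $\min F>0$.
  \item[(ii)] If the functions of $F$ depend smoothly on finitely many parameters, then $Q$ remains a
    trap for all sufficiently close values of the parameters.
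  \end{enumerate}
\end{lem}

\begin{proof}
  The $k$ functions that vanish at a vertex are local coordinates there, so they are all positive at
  some points arbitrarily close to it. This gives~(i). For~(ii), the inequality $\min F<0$ persists on
  the compact set $\partial Q$. By the implicit function theorem, the $k$ functions keep a common
  zero that varies continuously with the parameters. For a small change of the parameters, this zero
  is still in $Q$, the gradients there are still independent, and the other functions are still
  positive.
\end{proof}

We consider two cases, described by a value of $\rho$ and a sign $\omega$:
\[
  \text{case (a):}\quad \rho=1,\ \ \omega=-1;\qquad\qquad
  \text{case (b):}\quad \rho=0,\ \ \omega=+1.
\]
In each case our aim is to find $n$ centers $c$ such that the $n$ functions
$\omega D_\rho(c,\cdot)$ on $\R^4$ have $m^3$ traps with pairwise disjoint interiors.

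\subsection{A zigzag gives quadratically many traps}\label{sec:zigzag}

For $0\leq i\leq m$, let $r_i=im$, and let $s_i=0$ if $i$ is even and $s_i=m$ if $i$ is odd. Fix
$\gamma$ with $0<\gamma\leq 1$, and define functions of $(r,s,h)\in\R^3$ by
\begin{align*}
  A_i&=(r-r_i)^2-(s-s_i)^2+h, && 0\leq i\leq m,\\
  B_j&=\gamma\bigl((s-j)^2-\tfrac1{16}\bigr)-h, && 0\leq j\leq m.
\end{align*}
The points $(r_i,s_i)$ are the corners of a zigzag with slopes $\pm1$. It is the projection of a path
that follows the two rulings of the hyperbolic paraboloid $z=r^2-s^2$ in turn. The inequalities
$A_i\geq0$ will keep the solutions near the zigzag, and the inequalities $B_j\geq 0$ will break each
of its $m$ edges into $m$ pieces.

\begin{lem}\label{L:zigzag}
  For each integer $k$ with $0\leq k<m^2$, the box
  \[
    Q_k=[k,k+1]\times[-1,m+1]\times[-1,1]
  \]
  is a trap for the family $A_0,\ldots,A_m,B_0,\ldots,B_m$.
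\end{lem}

\begin{proof}
  Let $\zeta\colon[0,m^2]\to[0,m]$ be the function whose graph is the zigzag. It takes integer values
  at integers. Let $(r,s,h)\in Q_k$, choose $i$ with $r\in[r_i,r_{i+1}]$, and put $e=s-\zeta(r)$. For
  $\nu\in\{i,i+1\}$ we have $|r-r_\nu|=|\zeta(r)-s_\nu|$, so
  \[
    A_\nu=h-e^2-2e\,(\zeta(r)-s_\nu).
  \]
  One of the two numbers $\zeta(r)-s_\nu$ is nonnegative and the other is nonpositive. Therefore
  \begin{equation}\label{E:A}
    \min(A_i,A_{i+1})\leq h-e^2.
  \end{equation}

  We now check the six facets of $Q_k$. If $h=-1$, the right side of~\eqref{E:A} is negative. If
  $h=1$, choose $j\in\{0,\ldots,m\}$ with $|s-j|\leq 1$; then $B_j<0$. On the other four facets there
  is a $j\in\{0,\ldots,m\}$ with $|s-j|\leq|e|$: take $j=\zeta(r)$ if $r$ is an integer, $j=0$ if
  $s=-1$, and $j=m$ if $s=m+1$. For this $j$ we have $B_j\leq e^2-\gamma/16-h$. Adding~\eqref{E:A}
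  gives
  \[
    \min(A_i,A_{i+1})+B_j\leq-\gamma/16,
  \]
  so one of the functions is negative.

  It remains to find a vertex. Take $r=k+\frac14$, $s=\zeta(r)$ and $h=0$, and let
  $r_i<r<r_{i+1}$. Then $A_i=A_{i+1}=0$. For every other $\nu$ we have $|r-r_\nu|>m\geq|s-s_\nu|$,
  so $A_\nu>0$. For $j=\zeta(k)$ we have $|s-j|=\frac14$, so $B_j=0$. Every other integer is at
  distance at least $\frac34$ from $s$, so the other functions $B_{j'}$ are positive.

  The gradients $\nabla A_\nu=(2(r-r_\nu),-2(s-s_\nu),1)$, for $\nu=i,i+1$, are independent, since
  their last entries agree and their first entries differ. Both are orthogonal to the vector
  $(1,\zeta'(r),0)$, because $s-s_\nu=\zeta'(r)(r-r_\nu)$ and $\zeta'(r)^2=1$. The gradient
  $\nabla B_j=(0,2\gamma(s-j),-1)$ is not orthogonal to this vector. The three gradients are thus
  independent.
\end{proof}

\subsection{Two clusters realize the zigzag}\label{sec:clusters}

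Let $\delta$ be a small parameter. We use centers and lines of the form
\[
  c_\delta=(\delta a,\;\delta b,\;\sigma+\delta^2g),\qquad
  \ell_\delta=\ell(t,\;\delta u,\;\delta v,\;\delta^2w),
\]
where $\sigma=\pm1$ and $a,b,g\in\R$. As $\delta\to0$, the centers tend to $(0,0,\pm1)$. The slope $t$
is not scaled, so $\ell_\delta$ tends to the line $L(t)=\ell(t,0,0,0)$. The lines $L(t)$ belong to the
pencil through the origin in the plane $z=0$.

Put $Y=u+ta-b$ and $Z=w+va-g$. For $c_\delta$ and $\ell_\delta$, the vectors in~\eqref{E:D} are
$p=(\delta Y,\;\delta^2Z-\sigma)$ and $d=(t,\delta v)$. Hence
$D_\rho(c_\delta,\ell_\delta)=\delta^2\Phi$, where
\begin{equation}\label{E:Phi}
  \Phi=Y^2-2\sigma Z+\delta^2Z^2-
  \frac{\rho^2\,(tY-\sigma v+\delta^2vZ)^2}{1+\rho^2(t^2+\delta^2v^2)}.
\end{equation}
The function $\Phi$ is smooth in $(\delta,t,u,v,w)$, including at $\delta=0$. At $\delta=t=0$ it
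equals
\begin{equation}\label{E:limit}
  u^2-\rho^2v^2-2\sigma w+\bigl(-2bu-2\sigma av+b^2+2\sigma g\bigr).
\end{equation}
For either sign $\sigma$, a suitable choice of $a,b,g$ makes the expression in parentheses equal to
any prescribed affine function of $(u,v)$. Below, $\equiv$ denotes equality up to such an affine
function.

In case~(a), take $\gamma=\frac12$ and
\[
  (r,s,h)=(\sqrt2\,v,\;\;2u,\;\;3u^2-v^2+2w).
\]
Then
\[
  A_i\equiv r^2-s^2+h=v^2-u^2+2w,\qquad
  B_j\equiv\tfrac12s^2-h=v^2-u^2-2w.
\]
In case~(b), take $\gamma=1$ and
\[
  (r,s,h)=(\sqrt2\,u,\;\;v,\;\;v^2-u^2-2w).
\]
Then
\[
  A_i\equiv r^2-s^2+h=u^2-2w,\qquad
  B_j\equiv s^2-h=u^2+2w.
\]
Compare these formulas with~\eqref{E:limit}. In both cases, each $A_i$ equals
$\omega\Phi|_{\delta=t=0}$ for $\sigma=+1$ and some $a,b,g$, and each $B_j$ equals
$\omega\Phi|_{\delta=t=0}$ for $\sigma=-1$ and some $a,b,g$. Fix these $2m+2$ quadruples
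$(\sigma,a,b,g)$, and let $\Phi_1,\ldots,\Phi_{2m+2}$ be the corresponding functions~\eqref{E:Phi}.

Both substitutions $(u,v,w)\mapsto(r,s,h)$ are diffeomorphisms of $\R^3$. Let $Q'_k$ be the preimage
of $Q_k$. The $m^2$ sets $Q'_k$ have disjoint interiors, and by Lemma~\ref{L:zigzag} they are traps
for the functions $\omega\Phi_\nu|_{\delta=t=0}$. We apply Lemma~\ref{L:trap}(ii) with $t$ as the
parameter, and obtain a number $\tau$ with $0<\tau\leq1$ and the following property.
\begin{enumerate}
\item[$(*)$] For $\delta=0$ and every fixed $t\in[0,\tau]$, each $Q'_k$ is a trap for the functions
  $\omega\Phi_1,\ldots,\omega\Phi_{2m+2}$ of $(u,v,w)$.
\end{enumerate}

The sets $[0,\tau]\times Q'_k$ contain the strands mentioned in the introduction. Their length $\tau$
has been fixed before $\delta$ is chosen, and as $\delta\to0$ the corresponding lines $\ell_\delta$
all approach the same arc of the pencil.

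\subsection{A third group cuts the pencil}\label{sec:pencil}

We now delete short arcs from the pencil, as is done with segments in~\cite[Section~3.2]{BELSW}. Let
$N=n-2m-3$, so that $N\geq m$, and put $t_l=l\tau/N$ for $0\leq l\leq N$. We choose $N+1$ further
centers $q_0,\ldots,q_N$, which do not depend on $\delta$.

In case~(a), write $\theta=\arctan t$ and $\theta_l=\arctan t_l$. Let $\alpha>0$ be less than half of
every gap $\theta_{l+1}-\theta_l$, and put
\[
  q_l=\frac{1}{\cos\alpha}\,(-\sin\theta_l,\;\cos\theta_l,\;0).
\]
The origin lies just outside the unit ball around $q_l$, and
\[
  \omega D_1(q_l,L(t))=1-\frac{\cos^2(\theta-\theta_l)}{\cos^2\alpha}.
\]
For $t\in[0,\tau]$ we have $|\theta-\theta_l|\leq\pi/4$. On this range the function is negative where
$|\theta-\theta_l|<\alpha$, has a simple zero where $|\theta-\theta_l|=\alpha$, and is positive
elsewhere.

In case~(b), let $0<\alpha<\tau/(2N)$ and put $q_l=(1,\;t_l,\;\sqrt{1-\alpha^2})$. The disc around
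$q_l$ dips slightly below the plane $z=0$, and
\[
  \omega D_0(q_l,L(t))=(t-t_l)^2-\alpha^2.
\]

In both cases each interval $I_l=[t_l,t_{l+1}]$, for $0\leq l<N$, is a trap for these $N+1$ functions
of $t$. Indeed, one of them is negative at each endpoint, and there is a vertex at
$\theta=\theta_l+\alpha$ in case~(a) and at $t=t_l+\alpha$ in case~(b).

Let $F_\delta$ be the family of the $n$ functions
\[
  \omega\Phi_\nu\quad(1\leq\nu\leq 2m+2),\qquad
  \omega D_\rho(q_l,\ell_\delta)\quad(0\leq l\leq N)
\]
of $(t,u,v,w)$. They depend smoothly on $\delta$. At $\delta=0$, the last $N+1$ are the functions of
$t$ alone that we have just described.

We claim that every product $I_l\times Q'_k$ is a trap for $F_0$. On $\partial I_l\times Q'_k$ one of
the last $N+1$ functions is negative, and on $I_l\times\partial Q'_k$ one of the first $2m+2$ is
negative by~$(*)$. Let $t^*\in I_l$ be a vertex of the last $N+1$ functions. By~$(*)$, the first
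$2m+2$ functions, restricted to $t=t^*$, have a vertex $(u^*,v^*,w^*)\in Q'_k$. At
$(t^*,u^*,v^*,w^*)$ exactly four members of $F_0$ vanish, and the rest are positive. One of the four
depends only on $t$ and has nonzero derivative, and the other three have independent gradients with
respect to $(u,v,w)$. Their Jacobian matrix is block triangular and invertible, which proves the
claim.

By Lemma~\ref{L:trap}(ii), we can fix $\delta>0$ so small that all $Nm^2$ products are traps for
$F_\delta$. Let $C$ consist of the $2m+2$ centers $c_\delta$ and the $N+1$ centers $q_l$. For small
$\delta$ these are $n$ distinct points. The map $(t,u,v,w)\mapsto(t,\delta u,\delta v,\delta^2w)$ is
now a linear isomorphism, and $D_\rho(c_\delta,\ell_\delta)=\delta^2\Phi$. Consequently the family
\[
  F=\{\omega D_\rho(c,\cdot):c\in C\}
\]
has $Nm^2\geq m^3$ traps with pairwise disjoint interiors. This was our aim.

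In case~(a), a line $\ell(t,u,v,w)$ is a transversal to the unit balls centered at $C$ exactly when
$\min F\geq0$. Each trap thus contains a transversal tangent to exactly four balls, namely a vertex,
and has no transversal on its boundary. A trap is a compact subset of an open coordinate chart, so its
boundary in the whole space of lines is its boundary in the chart. A connected set of transversals
that meets a trap therefore lies in the interior of that trap. Different traps give different
components, and Theorem~\ref{T:main}(a) follows.

\subsection{The discs become disjoint balls}\label{sec:discs}

In case~(b) we have $m^3$ traps with disjoint interiors for the functions $D_0(c,\cdot)$, $c\in C$. By
Lemma~\ref{L:trap}(ii), we may move the centers slightly and assume that their first coordinates are
distinct. Let $\eta>0$ be the least difference between two of these coordinates. By the same lemma,
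the same sets are traps for the functions $D_\rho(c,\cdot)$, $c\in C$, whenever $\rho>0$ is small
enough. Fix such a $\rho$ with $\rho<\eta/2$.

Consider the ellipsoids $E_\rho(c)$, $c\in C$. Each trap contains a vertex, which is a line tangent to
four of them and missing the others. By Lemma~\ref{L:trap}(i), it also contains a line that misses all
of them. Every line on the boundary of a trap meets the interior of some ellipsoid. As in case~(a), it
follows that the lines missing all the ellipsoids form at least $m^3$ components, and so do the lines
missing all their interiors.

Finally, apply the affine map $(x,y,z)\mapsto(x/\rho,y,z)$. It induces a homeomorphism of the space of
lines, and it preserves intersection and tangency. It takes the ellipsoids to unit balls whose centers
are at distance at least $\eta/\rho>2$ from one another. These balls are pairwise disjoint, and
decreasing $\rho$ puts them as far apart as we like. This proves Theorem~\ref{T:main}(b).\qed

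\section{Conclusion}

We have shown that requiring balls in $\R^3$ to be congruent does not lower the exponent in the
worst-case complexity of their transversals or of their free lines. For free lines, requiring them to
be disjoint as well does not lower it either.

There is a consequence for enclosing cylinders. Let $C$ be the set of $n$ centers in case~(a), and let
$R(\ell)=\max_{c\in C}\operatorname{dist}(c,\ell)$ be the radius of the thinnest cylinder with axis
$\ell$ that contains $C$. We have $R>1$ on the boundary of each trap and $R=1$ at a vertex. The
minimum of $R$ over a trap is therefore attained in its interior, and is a local minimum of $R$ on the
space of lines. So $n$ points can have $(\lfloor n/3\rfloor-1)^3$ locally smallest enclosing cylinders.
Any algorithm that lists the local optima, or that constructs the set of feasible axes for a given
radius, needs $\Omega(n^3)$ time in the worst case. This does not rule out a faster algorithm of
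another kind.

Two questions remain. We have not removed the factor $n^\varepsilon$ from the upper bounds, and we do
not know whether the number of components is always $O(n^3)$. Also, the transversals to
\emph{disjoint} unit balls have a bounded number of components, so our method does not apply to them.
It would be interesting to know whether their complexity is nearly quadratic.

\end{document}
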